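\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{construction}[lemma]{Construction}
\newcommand{\ISRTJ}{\textup{ISR-TJ}}

\title{A Kernel of Size $6k$ for Independent Set\\ Reconfiguration in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $k$ tokens on an independent set $I_s$ of a graph $G$, and let them jump one at a time, never occupying adjacent vertices. Deciding whether they can reach a given independent set $I_t$ is PSPACE-complete, even when $G$ is planar. Bousquet and Cranston gave this problem a kernel with $r^{O(r)}k$ vertices on $K_{3,r}$-minor-free graphs, and one with $39k$ vertices on planar graphs. They asked whether the planar constant can be brought down to a single digit.

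We show that it can: on planar graphs there is a kernel with at most $6k$ vertices. On $K_{3,r}$-minor-free graphs, for each fixed $r\ge3$, we obtain $(3r+1)k$ vertices. Our algorithms only move tokens and delete vertices. For kernels of this kind we also prove that, unless $\mathrm{P}=\mathrm{PSPACE}$, the planar constant cannot be less than $4$ and the dependence on $r$ cannot be sublinear.
\end{abstract}

\section{Introduction}

A \emph{reconfiguration problem} gives us two solutions of a combinatorial problem and asks whether small changes can turn the first into the second, with a valid solution at every moment. Independent sets are among the most studied examples; see the survey~\cite{BMNS}. We work in the Token Jumping model of Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM}. Each vertex of an independent set carries a token, and a \emph{jump} takes one token to any unoccupied vertex, provided that the occupied vertices remain independent. An instance of \ISRTJ{} consists of a graph $G$ and two independent sets $I_s$ and $I_t$ of the same size $k\ge1$. It is a \textsf{yes}-instance if some sequence of jumps leads from $I_s$ to $I_t$. By work of Hearn and Demaine~\cite{HD}, the problem is PSPACE-complete on planar graphs.

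\paragraph*{Parameterized Algorithms.}
A \emph{kernel of size $f(k)$} is a polynomial-time algorithm that replaces each instance with $k$ tokens by an instance with the same answer and at most $f(k)$ vertices. Ito, Kami\'nski, and Ono~\cite{IKO} proved that \ISRTJ{} is fixed-parameter tractable on planar graphs, and Cranston, M\"uhlenthaler, and Peyrille~\cite{CMP} found a quadratic kernel for each fixed surface. Bousquet and Cranston~\cite{BC} then obtained a linear kernel for $K_{3,r}$-minor-free graphs. Their bound goes through neighborhood complexity and has the form $r^{O(r)}k$. For planar graphs they reached $42k$, and $39k$ in the latest version of their paper. They left two problems about this constant: to reduce it to a single digit, and to prove a non-trivial lower bound. For the latter they suggested $3k$ as a candidate.

We improve both of their theorems. In the general case, the dependence on $r$ becomes linear.

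\begin{theorem}\label{thm:general}
For each fixed $r\ge3$, there is a kernel of size $(3r+1)k$ for \ISRTJ{} on $K_{3,r}$-minor-free graphs.
\end{theorem}

With $r=3$ this gives $10k$ for planar graphs. A finer analysis solves the first of the two problems.

\begin{theorem}\label{thm:planar}
There is a kernel of size $6k$ for \ISRTJ{} on planar graphs.
\end{theorem}

Since $\binom{6k}{k}\le(6^6/5^5)^k<15^k$, planar instances on $n$ vertices can thus be decided in time $15^k n^{O(1)}$.

Both algorithms are \emph{deletion kernels}. By this we mean that they either solve the instance outright (and so can output a trivial one), or return an instance $(G',I_s',I_t')$ in which $G'$ is an induced subgraph of $G$, and $I_s'$ and $I_t'$ are reachable in $G$ from $I_s$ and $I_t$, respectively. For such kernels we can also address the second problem.

\begin{theorem}\label{thm:lower}
Fix $\varepsilon>0$ and $r\ge4$. Unless $\mathrm{P}=\mathrm{PSPACE}$, the problem \ISRTJ{} has no deletion kernel of size $(4-\varepsilon)k$ on planar graphs, and none of size $(\frac{r+1}{2}-\varepsilon)k$ on $K_{3,r}$-minor-free graphs.
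\end{theorem}

Like the proofs in~\cite{IKO,CMP,BC}, ours sort the vertices by their neighbors in $I_s\cup I_t$, and the difficulty lies with the vertices that have exactly two. Those papers look for many vertices with the same two neighbors. We instead regard each such vertex as an edge between two tokens, and look for a cycle of pairwise non-adjacent such vertices. We do this while removing the tokens from the graph one by one. The order of removal lets us charge all vertices that might be blocked to a single application of the budget given by Euler's formula.

Section~\ref{sec:general} develops this method and proves Theorem~\ref{thm:general}. Section~\ref{sec:planar} sharpens it for planar graphs, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Together our results show that the best deletion kernel has size $\Theta(rk)$ on $K_{3,r}$-minor-free graphs. For planar graphs they place the best constant between $4$ and $6$, but do not determine it. We also have no lower bound for unrestricted kernels.

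\begin{question}
Is there a kernel of size $(4+o(1))k$ for \ISRTJ{} on planar graphs?
\end{question}

\paragraph*{Related work: Kernels and Spare Room.}
For each fixed $r$, Bousquet, Mary, and Parreau~\cite{BMP} gave a polynomial kernel on $K_{r,r}$-free graphs. Bousquet, De Meyer, and Pierron~\cite{BDP} recently reduced its size to $O(k^{3r})$, and found linear kernels on graphs of bounded treewidth.

In a large sparse graph, a little spare room lets the tokens move freely. This principle drives the proofs in~\cite{BC}, and it is isolated in~\cite[Lemma~3.1]{BDP}. Our Lemmas~\ref{lem:roomy} and~\ref{lem:roomy-planar} are versions of it that need only one spare vertex and a small graph. Their last step is close to a result of de Berg, Jansen, and Mukherjee~\cite{BJM}, who bounded the necessary room by the pathwidth. We also use a counting lemma that is essentially due to Chen, Egawa, Kawarabayashi, Mohar, and Ota~\cite{CEKMO}, and twice we use the greedy construction of Duchet and Meyniel~\cite{DM}.

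\section{Main General Theorem}\label{sec:general}

\subsection{Proof Overview and Key Ideas}

Throughout this section, $r\ge3$ is fixed, $G$ is a $K_{3,r}$-minor-free graph on $n$ vertices, and $I_s,I_t$ are independent sets of size $k$.

The $k$-subsets of any one independent set can all be transformed into each other. So we call two independent sets of size at least $k$ \emph{equivalent} if a $k$-subset of one can be transformed into a $k$-subset of the other. This is an equivalence relation, and it holds whenever the two sets share at least $k-1$ vertices. An independent set of size $k$ is \emph{expandable} if it is equivalent to one of size $k+1$. The graph $G$ is \emph{roomy} if all its independent sets of size $k+1$ are equivalent. Our first lemma is proved in Section~\ref{sec:room}.

\begin{lemma}\label{lem:roomy}
There is a constant $n_0$, depending only on $r$, such that $G$ is roomy whenever $n\ge\max\{(3r+1)k,n_0\}$.
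\end{lemma}

In a roomy graph, we need not preserve what the tokens can do after they have made room for one more. Accordingly, a vertex $v\notin I$ is \emph{redundant} for an independent set $I$ of size $k$ if $I$ is expandable in $G-v$, or if no sequence of jumps from $I$ in $G$ puts a token on $v$. We say that we \emph{make progress} if we either
\begin{enumerate}[(i)]
\item identify one of $I_s,I_t$ as expandable, or
\item find sets of size $k$, equivalent to $I_s$ and $I_t$ respectively, whose intersection is larger than $I_s\cap I_t$.
\end{enumerate}
Most of our work goes into the next lemma, which is proved in Sections~\ref{sec:links}--\ref{sec:count}.

\begin{lemma}\label{lem:key}
If $n>(3r+1)k$, then in polynomial time we can make progress or find a vertex that is redundant for both $I_s$ and $I_t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
While $n>\max\{(3r+1)k,n_0\}$, we apply Lemma~\ref{lem:key}. By Lemma~\ref{lem:roomy}, the graph $G$ and all graphs $G-v$ are roomy. There are three outcomes.

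If we find a vertex $v$ that is redundant for both sets, then we delete it. To see that this is safe, suppose that some sequence leads from $I_s$ to $I_t$ in $G$. If it avoids $v$, then it is valid in $G-v$. If it uses $v$, then both sets are expandable in $G-v$, so they are equivalent there.

If we make progress of type (ii), then we replace $I_s$ and $I_t$ by the new sets.

Finally, suppose that we learn that one set, say $I_t$, is expandable. We apply Lemma~\ref{lem:key} to the pair $(I_s,I_s)$, for which type (ii) is impossible. If $I_s$ is also expandable, then we answer \textsf{yes}. Otherwise we get a vertex $v$ that is redundant for $I_s$. By Lemma~\ref{lem:indep} below, we can find an independent set of size $k+1$ in $G-v$. We replace $I_t$ by one of its $k$-subsets, which is equivalent to $I_t$ since $G$ is roomy. Now $v$ is redundant for both sets, and we delete it.

At most $k$ consecutive rounds pass without a deletion, so the loop takes polynomial time. When it ends, either $n\le(3r+1)k$, or $n\le n_0$ and we solve the instance in constant time.
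\end{proof}

\subsection{Dealing with Expandable Sets}\label{sec:room}

We start with two facts about $K_{3,r}$-minor-free graphs. The first is essentially from~\cite{CEKMO}; we include a short proof.

\begin{lemma}\label{lem:three}
Let $Z_1,\dots,Z_b$ be disjoint connected vertex sets in a $K_{3,r}$-minor-free graph, with $b\ge2$. At most $(r-1)(b-2)$ vertices outside these sets have neighbors in three or more of them.
\end{lemma}

\begin{proof}
By taking a minor, we may assume that the graph is bipartite with parts $Y$ and $Z$, where $|Z|=b$ and every vertex of $Y$ has degree $3$. We bound $|Y|$ by induction on $b$, and may assume that $Y\ne\emptyset$, so $b\ge3$. Suppose that two vertices of $Z$ have at least $1$ and at most $r-1$ common neighbors. Deleting these neighbors and identifying the two vertices gives a minor to which induction applies, and we are done.

Otherwise, fix a non-isolated $z\in Z$, and view each neighbor of $z$ as an edge joining its other two neighbors. In the resulting multigraph, every non-isolated vertex has degree at least $r$. Take a component $K$ with an edge, and a vertex $z'$ of $K$ such that $K-z'$ is connected. The vertices of $Y$ that represent edges at $z'$ are adjacent to $z$, to $z'$, and to $K-z'$. This gives a $K_{3,r}$-minor, a contradiction.
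\end{proof}

\begin{lemma}\label{lem:indep}
In polynomial time we can find an independent set in $G$ of size at least $n/(r+4)$.
\end{lemma}

\begin{proof}
In a connected graph, start with one vertex. While some vertex is at distance $2$ from the current set, add it, together with a vertex joining it to the set. This yields a connected dominating set, at least half of which is independent~\cite{DM}. Let $Z_1$ be the union of such sets over the components of $G$, and let $Z_2$ be the same for $G-Z_1$. A vertex with $r$ neighbors in $G-Z_1-Z_2$ would give a $K_{3,r}$-minor, together with a component of $G[Z_1]$ and a component of $G[Z_2]$. So we can greedily $r$-color $G-Z_1-Z_2$. If the largest independent set found has size $a$, then $n\le2a+2a+ra$.
\end{proof}

An independent set is \emph{saturated} if it has size at least $k+1$ and is equivalent to no larger independent set. We will show that saturated sets are large.

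\begin{lemma}\label{lem:exchange}
Let $I$ be saturated and let $J$ be independent. There is an independent set $I'\subseteq I\cup J$ with $|I'|=|I|$ such that $I_0:=I'\setminus J$ and $J_0:=J\setminus I'$ satisfy the following.
\begin{enumerate}[(a)]
\item There are no distinct $x_1,\dots,x_j\in I_0$ and distinct $v_1,\dots,v_j\in J_0$, with $j\ge1$, such that $N(v_i)\cap I_0\subseteq\{x_1,\dots,x_{\min\{i+1,j\}}\}$ for all $i$.
\item Every vertex of $J_0$ has at least two neighbors in $I_0$. Those with exactly two, viewed as edges, form a forest on $I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the independent subsets of $I\cup J$ that have size $|I|$ and are equivalent to $I$, choose $I'$ to maximize $|I'\cap J|$. Given sequences as in (a), remove $x_1$, which leaves at least $k$ vertices. Replace $x_{i+1}$ by $v_i$ for $i=1,\dots,j-1$, and then add $v_j$. The result contradicts the choice of $I'$.

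For (b), a vertex of $J_0$ with no neighbor in $I_0$ could be added to $I'$, although $I$ is saturated. A vertex with one neighbor violates (a) with $j=1$, and a cycle of length $j\ge2$ also violates (a).
\end{proof}

\begin{lemma}\label{lem:separator}
For all reals $0<c'<c$ there is a constant $n_0=n_0(r,c,c')$ with the following property. If $n\ge\max\{ck,n_0\}$ and every saturated set has size at least $n/c'$, then $G$ is roomy.
\end{lemma}

\begin{proof}
Let $\delta:=(1/c'-1/c)/2$. By Alon, Seymour, and Thomas~\cite{AST}, every $K_h$-minor-free graph on $m$ vertices has a set of at most $h^{3/2}\sqrt m$ vertices whose removal leaves components of order at most $2m/3$. Apply this, with $h=r+3$, as long as some component has more than $\delta n$ vertices. The number of applications is bounded in terms of $\delta$. So for large $n$ we get a set $Y$ such that $Y$ and each component of $G-Y$ have at most $\delta n$ vertices.

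It suffices to show that any two saturated sets $I$ and $J$ are equivalent. Change $I\setminus Y$ into $J\setminus Y$ one component of $G-Y$ at a time, beginning with the components in which $J$ has at least as many vertices as $I$. The sizes first rise and then fall, so each of these independent sets has size at least $n/c'-\delta n$. Consecutive sets therefore share at least $n/c'-2\delta n=n/c\ge k$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roomy}]
Let $I$ be saturated, and let $W$ be the set of vertices with at most two neighbors in $I$; note that $I\subseteq W$. Apply Lemma~\ref{lem:exchange} to any independent set $J\subseteq W$. As $I_0\subseteq I$, part (b) gives $|J_0|\le|I_0|$, so $|J|\le|I|$. Thus $|W|\le(r+4)|I|$ by Lemma~\ref{lem:indep}. By Lemma~\ref{lem:three}, at most $(r-1)|I|$ vertices lie outside $W$. Hence $n\le(2r+3)|I|$. Since $2r+3<3r+1$, Lemma~\ref{lem:separator} applies.
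\end{proof}

\subsection{Loops and Links}\label{sec:links}

We now begin the proof of Lemma~\ref{lem:key}. Let $X:=I_s\cup I_t$ and $C:=I_s\cap I_t$, and consider a vertex $v\notin X$. If $v$ has no neighbor in $I_s$, or none in $I_t$, then that set is expandable. Next suppose that $v$ has exactly two neighbors in $X$, one in $I_s\setminus I_t$ and one in $I_t\setminus I_s$. Moving the corresponding token of each set to $v$ enlarges the intersection. In these cases we make progress. So we assume that each $v\notin X$ with at most two neighbors in $X$ has a neighbor in $C$.

Such a vertex is a \emph{link} if it has two neighbors in $C$, which we call its \emph{ends}. It is a \emph{loop at $x$} if $x$ is its only neighbor in $C$. Note that a loop may also have one neighbor in $X\setminus C$. We view each set of loops and links as the edge set of a multigraph on its neighbors in $C$. When we call such a set connected, a tree, or a cycle, we refer to this multigraph, and two parallel links count as a cycle. Independence and adjacency always refer to $G$.

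Our basic move is the following. Let $F$ be an independent set of links that forms a tree on $P\subseteq C$, and suppose that the occupied neighbors of $F$ are exactly $P\setminus\{x\}$, for some $x\in P$. Root the tree at $x$. Working away from the root, we can move each token of $P\setminus\{x\}$ to the link that joins its vertex to the parent. We call this \emph{shifting along $F$}. It leaves all of $P$ unoccupied.

\begin{lemma}\label{lem:progress}
Let $S$ be an independent set of loops and links that forms a connected multigraph on $P\subseteq C$. If $S$ contains a loop and $|S|>|P|$, then given $S$ we can make progress.
\end{lemma}

\begin{proof}
In $S$, choose a spanning tree $F$, a loop $p$, and one further element $q$. Each of $p$ and $q$ has at most one neighbor in $X\setminus P$, and such a neighbor is not in $C$. By symmetry, assume that $p$ has no neighbor in $I_s\setminus P$. Starting from $I_s$, move the token adjacent to $p$ onto $p$, and shift along $F$. We reach $(I_s\setminus P)\cup F\cup\{p\}$. If $q$ can be added to this set, then $I_s$ is expandable.

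Otherwise $q$ is a loop with a neighbor $a\in I_s\setminus I_t$, so it has no neighbor in $I_t\setminus P$. In the same way, $I_t$ then reaches $(I_t\setminus P)\cup F\cup\{q\}$. Either $p$ can be added, and $I_t$ is expandable, or $p$ has a neighbor $b\in I_t\setminus I_s$. In the last case, we move $a$ to $q$ in the first set and $b$ to $p$ in the second. Both sets now contain $(C\setminus P)\cup F\cup\{p,q\}$, which has size $|C|+1$.
\end{proof}

The \emph{cluster} $Q_x$ of a vertex $x\in X$ consists of $x$ and all loops at $x$; thus $Q_x=\{x\}$ if $x\notin C$. The clusters are disjoint, and each vertex outside them has at least two neighbors in $X$. By Lemma~\ref{lem:progress}, two non-adjacent loops at the same vertex let us make progress. So we assume that every cluster is a clique. In particular, $|Q_x|\le r+2$.

\subsection{Peeling the Graph}\label{sec:peel}

For $T\subseteq X$, let $U(T)$ consist of the clusters $Q_x$ with $x\in T$, together with each vertex that lies in no cluster and has neighbors in at least two of these clusters. Let $D(T):=V(G)\setminus U(T)$. Note that $U(X)=V(G)$ and $U(\emptyset)=\emptyset$. We will shrink $T$ from $X$ to $\emptyset$, one vertex at a time.

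Consider a \emph{step} that \emph{peels} a vertex $x\in T$, and write $T':=T\setminus\{x\}$. The step \emph{removes} the set $U(T)\setminus U(T')$, and its \emph{cost} is the size of this set. We write the set as a disjoint union $Q_x\cup M$. Each $v\in M$ has neighbors in $Q_x$ and in exactly one cluster $Q_y$ with $y\in T'$; we call $y$ the \emph{head} of $v$. We say that $v$ is \emph{exposed} if it has a neighbor in $D(T)$, and \emph{fresh} otherwise.

\begin{remark}\label{rem:fresh}
A fresh vertex has no neighbor among the vertices removed in earlier steps. Hence its neighbors in $X$ are exactly $x$ and its head. It is not a loop, so it is a link with these two ends.
\end{remark}

The \emph{outer components} of the step are the components of $G[D(T)]$ with a neighbor in $Q_x\cup M$. The \emph{inner components} are the components of $G[U(T')]$ with a neighbor in $Q_x\cup M$. We denote their numbers by $d$ and $e$, respectively. The \emph{weight} of the step is $\Delta:=\max\{d+e-1,0\}$.

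Every vertex of $M$ has a neighbor in an inner component. So if $M\ne\emptyset$, then $e\ge1$ and $\Delta=d+e-1$. An exposed vertex also has neighbors in $Q_x$ and in an outer component. Thus Lemma~\ref{lem:three} shows that
\begin{equation}\label{eq:exposed}
\text{a step of weight $\Delta$ has at most $(r-1)\Delta$ exposed vertices.}
\end{equation}

\begin{lemma}\label{lem:weight}
In whatever order we peel $X$, the weights of the steps sum to at most $|X|$.
\end{lemma}

\begin{proof}
Let $\kappa(T)$ be the number of components of $G[U(T)]$, and let $\lambda(T)$ be the number of components of $G[D(T)]$ that have a neighbor in $U(T)$. Put $\Phi(T):=|T|-\kappa(T)+\lambda(T)$. Since $\Phi(X)\le|X|$ and $\Phi(\emptyset)=0$, it suffices to show that each step lowers $\Phi$ by at least its weight.

The set $Q_x\cup M$ induces a connected graph, so $\kappa(T')=\kappa(T)+e-1$. In $G[D(T')]$, this set and the $d$ outer components form a single component. Let $\eta$ be $1$ if that component has a neighbor in $U(T')$, and $0$ otherwise. Then $\lambda(T')=\lambda(T)-d+\eta$, so $\Phi(T)-\Phi(T')=d+e-\eta$. This is at least $\Delta$, because $\eta=0$ when $d=e=0$.
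\end{proof}

\subsection{Bounding the Number of Vertices}\label{sec:count}

It remains to choose an order in which few vertices are fresh. Let $x\in T\subseteq C$. A \emph{search from $x$} is a sequence of steps, the first of which peels $x$. Each step \emph{selects} some of its fresh vertices. As long as some selected link has a head that is not yet peeled, the next step peels such a head. We write $P$ for the set of vertices peeled by the search, and $S$ for the set of all links that it selects. Thus $S$ forms a connected multigraph on $P$. The cost and weight of a search are the sums of those of its steps.

We use searches in two situations. If $x$ has a loop, then we fix one loop $p$ at $x$ and \emph{forbid} all neighbors of $p$. If no vertex of $T$ has a loop, then we forbid a single vertex $v\in U(T)\setminus T$. A search is \emph{narrow} if each step selects an independent set containing no forbidden vertex. By Remark~\ref{rem:fresh}, the whole set $S$ is then independent. In the first situation, a cycle in $S$ lets us make progress, by Lemma~\ref{lem:progress} applied to $S\cup\{p\}$. The next lemma handles the second situation.

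\begin{lemma}\label{lem:redundant}
Let $T\subseteq C$ contain no vertex with a loop, and let $v\in U(T)\setminus T$. Suppose that for every $x\in T$, some narrow search from $x$ that forbids $v$ selects a set $S_x$ containing a cycle. Then $v$ is redundant for both $I_s$ and $I_t$.
\end{lemma}

\begin{proof}
Fix $I\in\{I_s,I_t\}$, so $T\subseteq I$. Every vertex of $U(T)\setminus T$ has at least two neighbors in $T$. If no sequence of jumps from $I$ moves a token off $T$, then none puts a token on $v$, and we are done.

Otherwise, stop such a sequence just after the first jump from a vertex $x\in T$, and call the resulting set $I'$. Every set in the sequence contains $T\setminus\{x\}$, so none meets $U(T)\setminus T$. Hence the sequence is valid in $G-v$, and all tokens of $I'$ outside $T\setminus\{x\}$ lie in $D(T)$. No link of $S_x$ has a neighbor in $D(T)$. So we can shift along a spanning tree of $S_x$, and then add a link of $S_x$ outside this tree. As $v\notin S_x$, the set $I$ is expandable in $G-v$.
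\end{proof}

\begin{construction}\label{con}
Fix a polynomial-time selection rule for narrow searches, and start with $T:=X$.
\begin{enumerate}[(1)]
\item Peel the vertices of $X\setminus C$, in any order.
\item While some vertex of $T$ has a loop, run a narrow search from a vertex of $T$ whose cluster is largest. If it selects a cycle, then make progress and stop.
\item While $U(T)\ne T$, pick $v\in U(T)\setminus T$. For each $x\in T$, try a narrow search from $x$ that forbids $v$, always starting from the current set $T$. If every trial selects a cycle, then return $v$ and stop. Otherwise, carry out one trial that selects no cycle.
\item Peel the remaining vertices of $T$, in any order.
\end{enumerate}
\end{construction}

The construction takes polynomial time. If it stops early, then we have made progress or, by Lemma~\ref{lem:redundant}, found a redundant vertex. If it runs to the end, then the costs of its steps sum to $n$, and each search carried out has $|S|=|P|-1$. A step in (1) has no fresh vertex, by Remark~\ref{rem:fresh}, so by~\eqref{eq:exposed} it costs at most $1+(r-1)\Delta$. A step in (4) costs $1$.

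\begin{proof}[Proof of Lemma~\ref{lem:key}]
In a step that peels $y$, we select a maximal independent set $S'$ among the fresh vertices that are not forbidden. Suppose that $M\ne\emptyset$, and consider the following connected sets: the cluster $Q_y$, the inner and outer components, and the single vertices of $S'$. If $Q_y$ contains the fixed loop $p$, then we split it into $\{p\}$ and $Q_y\setminus\{p\}$. By maximality, each vertex of $M\setminus S'$, except possibly $v$, has neighbors in three of these sets. So Lemma~\ref{lem:three} gives $|M|\le r|S'|+(r-1)\Delta$, plus $r-1$ if the step removes $p$, or plus $1$ if it removes $v$.

At most one step of each search has an extra term. Hence a search of weight $\omega$ that selects no cycle costs at most
\[
(r+2)|P|+r(|P|-1)+(r-1)+(r-1)\omega\le(2r+2)|P|+(r-1)\omega .
\]
If Construction~\ref{con} runs to the end, then Lemma~\ref{lem:weight} and $|X\setminus C|=2(k-|C|)$ give
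\[
n\le|X\setminus C|+(2r+2)|C|+(r-1)|X|=r|X\setminus C|+(3r+1)|C|\le(3r+1)k .
\]
So for larger $n$ it stops early, as required.
\end{proof}

\section{Improved Kernel for Planar Graphs}\label{sec:planar}

\subsection{Proof Outline}

In this section $G$ is planar. Everything above applies with $r=3$, and now each cluster has at most $4$ vertices. We also use the Four Color Theorem, and the fact that a $4$-coloring can be found in polynomial time~\cite{RSST}.

We need Lemmas~\ref{lem:roomy} and~\ref{lem:key} with $6k$ in place of $10k$. Section~\ref{sec:room-planar} provides the first. For the second, we show that a search of weight $\omega$ need only cost $4|P|+2\omega$. When all remaining clusters have at most two vertices, we achieve this by a better selection rule (Section~\ref{sec:small}). When some cluster is larger, we select almost all fresh vertices and then $4$-color them (Section~\ref{sec:large}). Section~\ref{sec:size} adds up the costs.

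\subsection{Saturated Sets}\label{sec:room-planar}

\begin{lemma}\label{lem:roomy-planar}
There is a constant $n_0$ such that $G$ is roomy whenever $n\ge\max\{6k,n_0\}$.
\end{lemma}

\begin{proof}
Let $I$ be saturated, with $m:=|I|$. By Lemma~\ref{lem:separator}, it suffices to show that $n\le28m/5$. Let $n_3$ and $n_4$ be the numbers of vertices with exactly $3$ and with at least $4$ neighbors in $I$. A bipartite planar graph has at most twice as many edges as vertices. So $3n_3+4n_4\le2(m+n_3+n_4)$, that is, $n_3+2n_4\le2m$.

Take a $4$-coloring of the vertices with at most three neighbors in $I$, and apply Lemma~\ref{lem:exchange} to one color class $J$. Say that the forest in part (b) has $t$ trees, and that $h$ vertices of $J_0$ have three neighbors in $I_0$. Then $|J_0|=|I_0|-t+h$, so $|J|=m-t+h$.

We claim that $h\le5t$. List the vertices of a tree so that each one after the first is joined to an earlier one, and list the joining edges in the same order. If one of the $h$ vertices had all three neighbors in this tree, then appending it to the list of edges would violate Lemma~\ref{lem:exchange}(a). Next suppose that two of them, $u$ and $u'$, both have their neighbors in the same two trees $K$ and $K'$. Say that $u$ has only one neighbor $y$ in $K'$. List $K$, and then list $K'$ starting from $y$, with $u$ in the role of the edge that joins $y$. Appending $u'$ again violates (a).

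Now contract each tree, with the vertices that serve as its edges, to a point. The vertices that meet exactly two trees give the edges of a simple planar graph, so there are at most $3t$ of them. By Lemma~\ref{lem:three}, at most $2t$ vertices meet three trees. This proves the claim.

Thus $|J|\le m+4h/5$. Each of the $h$ vertices lies in $J$ and has exactly three neighbors in $I$. Summing over the four colors gives $n\le4m+\frac45n_3+n_4\le4m+\frac45(n_3+2n_4)\le28m/5$.
\end{proof}

\subsection{Small Clusters}\label{sec:small}

\begin{lemma}\label{lem:small}
Suppose that $T\subseteq C$ and $|Q_y|\le2$ for all $y\in T$. There is a polynomial-time selection rule under which every narrow search of weight $\omega$ that selects no cycle costs at most $4|P|+2\omega$.
\end{lemma}

\begin{proof}
Consider a step that peels $y$, with $M\ne\emptyset$. We build an auxiliary planar graph $H$. Start with the subgraph induced by $Q_y\cup M$ and the inner and outer components. If the single forbidden vertex $v$ lies in $M$, then delete it. Contract each inner or outer component to an \emph{inner} or \emph{outer vertex}. We then give $y$ an outer neighbor, as follows.
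\begin{itemize}
\item If this is not the first step of the search, then contract $Q_y$ onto $y$. Since $y$ is the head of a link selected earlier, it already has an outer neighbor.
\item If this is the first step and $Q_y=\{y,p\}$, then declare $p$ to be an additional outer vertex.
\item If this is the first step and $Q_y=\{y\}$, then add a new outer vertex adjacent only to $y$.
\end{itemize}
Delete all edges from $y$ to inner vertices. Finally, take a plane drawing and join each two neighbors of $y$ that are consecutive around $y$. The graph $H$ is planar, and $N_H(y)$ induces a connected graph.

Call a vertex of $M\cap V(H)$ \emph{available} if it has no outer neighbor. Such a vertex is fresh and not forbidden, and it lies in $N_H(y)$. Suppose that one exists. Since $N_H(y)$ is connected and contains an outer vertex, some available vertex $u$ has a neighbor $w\in N_H(y)$ that is not available. This $w$ is not outer, so it lies in $M$ and has an outer neighbor $z$. We select $u$, and contract $u$ and $w$ into $z$. This keeps $N_H(y)$ connected and makes every neighbor of $u$ unavailable. We repeat until no vertex is available. The set $S'$ of selected vertices is independent.

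Each surviving vertex of $M$ now has an inner neighbor and an outer neighbor. It is also adjacent to $y$, unless its only neighbor in $Q_y$ was $p$. In that case it is exposed, by Remark~\ref{rem:fresh}, so it has two outer neighbors. Either way, it has three neighbors among $y$ and the inner and outer vertices. Lemma~\ref{lem:three}, applied in $H$, gives $|M|\le2|S'|+2\Delta$, plus $2$ in the first step, and plus $1$ if $v\in M$.

Since $|S|=|P|-1$, the sets $M$ of the whole search have at most $2|P|+2\omega$ vertices other than $v$. If the search starts at a vertex with a loop, then there is no vertex $v$, and the clusters contribute at most $2|P|$. Otherwise no vertex of $T$ has a loop, and the clusters and $v$ contribute at most $|P|+1\le2|P|$.
\end{proof}

\subsection{Large Clusters}\label{sec:large}

Let $x\in T\subseteq C$ with $|Q_x|\ge3$. In the step that peels $x$, call a fresh vertex \emph{dead} if it is adjacent to all of $Q_x$. A \emph{wide search} from $x$ selects every fresh vertex in every step, except for the dead vertices of its first step.

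\begin{lemma}\label{lem:large}
If a wide search of weight $\omega$ costs more than $4|P|+2\omega$, then we can make progress in polynomial time.
\end{lemma}

\begin{proof}
Below we list several structures to which Lemma~\ref{lem:progress} applies. Each is easy to find, so we assume that none occurs, and we bound the cost.

Let $M,d,e,\Delta$ refer to the first step. If $M=\emptyset$, then the search costs $|Q_x|\le4$. So let $\gamma\ge1$ be the number of components of $G-Q_x$ that meet $M$. Each of them contains an inner component. Applying Lemma~\ref{lem:three} to each separately, together with $Q_x$, shows that the first step has at most $2(d+e-\gamma)=2\Delta-2(\gamma-1)$ exposed vertices. With~\eqref{eq:exposed}, the whole search has at most $2\omega-2(\gamma-1)$.

Let $W$ consist of the other removed vertices, namely the clusters of $P$ and the fresh vertices. It suffices to prove that $|W|\le4|P|+\gamma-1$. Take a $4$-coloring of $G[W]$, and let $J$ be a color class. Since $Q_x$ is a clique of size at least $3$, at most one class misses it. So it is enough to show that
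\begin{equation}\label{eq:class}
|J|\le|P|\ \text{ if $J$ meets $Q_x$,}\qquad |J|\le|P|+\gamma-1\ \text{ otherwise.}
\end{equation}

Consider the links of $J$ selected after the first step; their ends lie in $P\setminus\{x\}$. Suppose that they contain a cycle, and let $y$ be its first vertex to be peeled. Each vertex of $P\setminus\{x\}$ is the head of a link selected in an earlier step. Tracing back from $y$ thus gives a path from $x$ to $y$ whose links were selected in distinct steps, all before $y$ was peeled. The first link is not dead, so it is non-adjacent to some loop $p$ at $x$. By Remark~\ref{rem:fresh}, the loop $p$, the path, and the cycle together form an independent set, and Lemma~\ref{lem:progress} applies. So we assume that these links form a forest on $P\setminus\{x\}$.

Let $K$ be a tree of this forest, possibly a single vertex. Its \emph{attachments} are the vertices of $J$ in the clusters of $V(K)$, and the links of $J$ that were selected in the first step and have their head in $V(K)$. Let $a_K$ be the number of attachments of $K$, and let $a_0$ be the number of dead vertices in $J$. Since $K$ has $|V(K)|-1$ links,
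\begin{equation}\label{eq:sum}
|J|=|P|-1+|J\cap Q_x|+a_0+\sum_K(a_K-1).
\end{equation}
If a vertex of $K$ itself lies in $J$, then it is the only vertex and the only attachment of $K$. Otherwise all attachments of $K$ are loops and links. By applying Lemma~\ref{lem:progress} to the links of $K$ together with the vertices named below, we may assume the following.
\begin{enumerate}[(A)]
\item The attachments of $K$ include neither two loops, nor one loop and two links.
\item No loop $p$ at $x$ is non-adjacent to two attachments of $K$.
\end{enumerate}
For (B), note that one of the two attachments is a link, by (A), so the multigraph is connected. Also, $p$ is adjacent to no link of $K$, by Remark~\ref{rem:fresh}.

\smallskip\noindent
\textbf{Case 1: $J$ meets $Q_x$.} Here $|J\cap Q_x|=1$ and $a_0=0$. If $x\in J$, then no attachment is a link, so each $a_K\le1$ by (A). If $J$ contains a loop at $x$, then each $a_K\le1$ by (B). So~\eqref{eq:sum} gives $|J|\le|P|$.

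\smallskip\noindent
\textbf{Case 2: $J$ misses $Q_x$.} Now $Q_x$ is a triangle $\{x,p,p'\}$. Each selected link is non-adjacent to $p$ or to $p'$. So by (B), at most two attachments of $K$ are links, and then $a_K\le2$ by (A).

Suppose that $a_K=2$. The vertices, links, and attachments of $K$ together induce a connected subgraph of $G-Q_x$. By (A) it contains a vertex of $M$ adjacent to $x$, and by (B) it contains neighbors of $p$ and of $p'$. Each dead vertex of $J$ is also a connected subgraph that meets $M$ and is adjacent to $x$, $p$, and $p'$. All these subgraphs are disjoint. If two of them lay in the same component of $G-Q_x$, then with $Q_x$ they would give a $K_5$-minor. So there are at most $\gamma$ of them, and~\eqref{eq:sum} gives $|J|\le|P|-1+\gamma$. This proves~\eqref{eq:class}.
\end{proof}

\subsection{Size of the Kernel}\label{sec:size}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
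We run Construction~\ref{con} with one change. Whenever the vertex chosen in (2) has a cluster of size at least $3$, we run a wide search from it, and we stop if Lemma~\ref{lem:large} lets us make progress. All other searches are narrow. They start when every remaining cluster has size at most $2$, so they can use the rule of Lemma~\ref{lem:small}.

If the construction runs to the end, then each search carried out costs at most $4|P|+2\omega$. By Lemma~\ref{lem:weight},
\[
n\le|X\setminus C|+4|C|+2|X|=3|X\setminus C|+6|C|=6k .
\]
So Lemma~\ref{lem:key} holds for planar graphs whenever $n>6k$. The proof of Theorem~\ref{thm:general} now goes through with $6k$ in place of $(3r+1)k$. We use Lemma~\ref{lem:roomy-planar} instead of Lemma~\ref{lem:roomy}, and we find the independent set of size $k+1$ in $G-v$ by $4$-coloring.
\end{proof}

\section{Lower Bounds for Deletion Kernels}\label{sec:lower}

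We reduce from the following problem. Given a planar graph $H$, a maximum independent set $I$ of $H$, and a vertex $z\in I$, can some sequence of jumps from $I$ vacate $z$? Hearn and Demaine~\cite[Theorem~23]{HD} proved that this is PSPACE-complete. Their statement is for tokens that slide along edges. But their graphs are partitioned into edges and triangles that each hold one token, so $I$ is maximum and every jump is a slide.

The \emph{track} of length $m$ has vertices $u_1,\dots,u_m$, with $u_i$ adjacent to $u_j$ when $|i-j|\ge2$. Its maximum independent sets are the pairs $\{u_i,u_{i+1}\}$, and a jump moves such a pair by one position.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
From $(H,I,z)$ and an integer $N\ge2$, we build an instance $(G,I_s,I_t)$. It consists of one or two copies of $H$, on which both $I_s$ and $I_t$ equal $I$, and a set $R$ of further vertices. We will have $I_s\cap R\ne I_t\cap R$, and a set $W\subseteq R$ with the following properties.
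\begin{enumerate}[(a)]
\item If $z$ cannot be vacated in $H$, then no sequence of jumps from $I_s$ or from $I_t$ changes the tokens on $R$. In particular, the answer is \textsf{no}.
\item If $z$ can be vacated in $H$, then the answer is \textsf{yes}.
\item Every sequence from a $k$-set that agrees with $I_s$ on $R$ to one that agrees with $I_t$ on $R$ uses all vertices of $W$.
\end{enumerate}
A deletion kernel of size less than $|W|$ then decides whether $z$ can be vacated. This is clear if it solves the instance, so say that it returns $(G',I_s',I_t')$. If $I_s'$ differs from $I_s$ on $R$, or $I_t'$ from $I_t$, then $z$ can be vacated, by (a). Otherwise the output is a \textsf{no}-instance by (c), so $z$ cannot be vacated, by (b).

In both constructions, $V(G)$ is divided into parts, and $I_s$ contains a maximum independent set of each part. Hence so does every independent set of size $k$, and every jump stays within a part.

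\smallskip\noindent
\textbf{$K_{3,r}$-minor-free graphs.} The parts are $H$ and $N$ tracks of length $r+1$. Join $z$ to $u_3$ and $u_{r-1}$ in each track. On each track, $I_s$ is $\{u_1,u_2\}$ and $I_t$ is $\{u_r,u_{r+1}\}$. Each block of $G$ is planar or has at most $r+2$ vertices, so $G$ has no $K_{3,r}$-minor. While $z$ is occupied, no pair can leave either end of its track. Once $z$ is vacant, each pair can cross, and in doing so it uses every vertex of the track. So (a)--(c) hold with $W:=R$. Here $|W|=(r+1)N$ and $k=2N+|I|$. Taking $N$ to be a large constant multiple of $|I|$ gives $|W|>(\frac{r+1}2-\varepsilon)k$.

\smallskip\noindent
\textbf{Planar graphs.} Let $W:=\{w_1,\dots,w_{4N}\}$, with $w_i$ adjacent to $w_j$ when $1\le|i-j|\le3$. Divide $W$ into $N$ cliques of four consecutive vertices. We say that the token in the $i$th clique has \emph{level} $\ell_i\in\{1,2,3,4\}$ if it is on $w_{4(i-1)+\ell_i}$. These $N$ tokens are independent exactly when $\ell_1\le\dots\le\ell_N$.

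The other parts are two copies of $H$ and four tracks $a,b,f,g$ of length $5$, with vertices $a_1,\dots,a_5$, and so on. Join $f_3$ to $z$ in the first copy of $H$, and $g_3$ to $z$ in the second. Also add the edges in the following table.
\begin{center}
\begin{tabular}{l|cccccc}
vertex & $a_3$ & $b_3$ & $f_1$ & $f_5$ & $g_1$ & $g_5$\\ \hline
neighbors in $W$ & $w_1,w_2,w_3$ & $w_{4N-2},w_{4N-1},w_{4N}$ & $w_1$ & $w_1,w_2$ & $w_{4N-1},w_{4N}$ & $w_{4N}$\\
if occupied & $\ell_1=4$ & $\ell_N=1$ & $\ell_1\ge2$ & $\ell_1\ge3$ & $\ell_N\le2$ & $\ell_N\le3$
\end{tabular}
\end{center}
In $I_s$, all levels are $2$ and each track has tokens on its first two vertices. In $I_t$, all levels are $3$ and each track has tokens on its last two vertices.

To see that $G$ is planar, draw $a_3,w_1,\dots,w_{4N},b_3$ in this order, placing each vertex in a face bounded by the previous three. The vertices $f_5,f_1,g_1,g_5$, taken in this order, each add a triangle on an existing edge. The tracks, which are planar, and the copies of $H$ are then attached along an edge, at a vertex, or by a bridge.

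For (a), the tracks $f$ and $g$ cannot move. They hold all levels at $2$ if we start from $I_s$, and at $3$ if we start from $I_t$. Either way, $a_3$ and $b_3$ stay blocked.

For (b), vacate both copies of $z$, and advance $f$ and $g$ by one position. Raise all levels to $4$, and move the pair on $a$ to its end. Lower all levels to $1$, and do the same on $b$. Then raise all levels to $3$, finish $f$ and $g$, and restore both copies of $H$.

For (c), all levels are $2$ at the start and $3$ at the end. They are all $4$ when $a_3$ is occupied, and all $1$ when $b_3$ is occupied, and both of these must happen.

Finally, $|W|=4N$ and $k=N+2|I|+8$. Taking $N$ to be a large constant multiple of $|I|$ gives $|W|>(4-\varepsilon)k$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour, and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.}, 3:801--808, 1990.

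\bibitem{BJM} M.~de Berg, B.~M.~P. Jansen, and D.~Mukherjee. Independent-set reconfiguration thresholds of hereditary graph classes. \emph{Discrete Appl. Math.}, 250:165--182, 2018. arXiv:1610.03766.

\bibitem{BC} N.~Bousquet and D.~W. Cranston. A linear kernel for independent set reconfiguration in planar graphs. arXiv:2506.03319. Preliminary version in \emph{STACS 2026}, LIPIcs 364, article 19.

\bibitem{BDP} N.~Bousquet, L.~De Meyer, and T.~Pierron. Linear and polynomial kernels for independent set reconfiguration in sparse graphs. arXiv:2612.18743, 2026.

\bibitem{BMP} N.~Bousquet, A.~Mary, and A.~Parreau. Token jumping in minor-closed classes. In \emph{FCT 2017}. arXiv:1706.09608.

\bibitem{BMNS} N.~Bousquet, A.~E. Mouawad, N.~Nishimura, and S.~Siebertz. A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems. arXiv:2204.10526, 2022.

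\bibitem{CEKMO} G.~Chen, Y.~Egawa, K.~Kawarabayashi, B.~Mohar, and K.~Ota. Toughness of $K_{a,t}$-minor-free graphs. \emph{Electron. J. Combin.}, 18(1):P148, 2011.

\bibitem{CMP} D.~W. Cranston, M.~M\"uhlenthaler, and B.~Peyrille. A simple quadratic kernel for token jumping on surfaces. arXiv:2408.04743, 2024.

\bibitem{DM} P.~Duchet and H.~Meyniel. On Hadwiger's number and the stability number. \emph{Ann. Discrete Math.}, 13:71--73, 1982.

\bibitem{HD} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.}, 343:72--96, 2005.

\bibitem{IKO} T.~Ito, M.~Kami\'nski, and H.~Ono. Fixed-parameter tractability of token jumping on planar graphs. In \emph{ISAAC 2014}. arXiv:1406.6567.

\bibitem{KMM} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.}, 439:9--15, 2012.

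\bibitem{RSST} N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas. The four-colour theorem. \emph{J. Combin. Theory Ser. B}, 70:2--44, 1997.

\end{thebibliography}
}

\end{document}
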